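\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheoremstyle{front}{8pt}{8pt}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{front}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bW}{\mathbf W}
\newcommand{\bPhi}{\mathbf\Phi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

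\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf A short proof of the generation theorem\smallskip\\
for rank 2 Higgs bundles}
\bigskip

\noindent
On a rank 2 bundle of odd degree over a compact surface, the unitary
connections of constant central curvature have a compact moduli space.
By work of Newstead \cite{new} and Atiyah--Bott \cite{ab}, its rational
cohomology ring is generated by the universal classes. The complex
connections have a noncompact moduli space, which also parametrizes
Higgs bundles. Hausel and Thaddeus \cite{ht} proved that the universal
classes generate its cohomology too, and that this remains true when the
Higgs field is allowed a pole of given order at a point.

This paper proves their theorem, for every genus and every order of
pole, by a direct argument on the moduli space. The vector bundle $E$
underlying a Higgs bundle has a canonical stable subbundle $F$: the
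destabilizing line bundle if there is one, and otherwise $E$ itself.
Fixing the rank and degree of $F$ defines a stratum, which maps to a
\emph{compact} moduli space $Y$ of stable bundles. The graph of this map
is cut out by the condition $\Hom(F,E)\neq0$, so the Porteous formula
expresses its class in terms of universal classes and classes on $Y$.
The same classes generate the cohomology of the graph. Integration over
$Y$ then shows that everything supported on the stratum is a polynomial
in the universal classes, and the strata can be added one at a time.

Several proofs are already known. That of \cite{ht} identifies a direct
limit of Higgs spaces with the classifying space of the gauge group, and
returns from the limit by Morse theory. That of Daskalopoulos, Weitsman,
Wentworth and Wilkin \cite{dwww} uses the Yang--Mills--Higgs flow.
Markman \cite{mark,mark2} treats all ranks by computing the class of a
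diagonal, and recent extensions such as \cite{dhksv} build on his
theorem. His proof requires a compactification by sheaves on a ruled
surface, a resolution of its singularities, the surjectivity of
restriction from the compactification, and an excess intersection
formula for a three-term complex. None of these tools is needed here. On
the other hand, the present argument, like the theorem of \cite{ht}, is
confined to rank 2.

The closest earlier work is Chapter 6 of Hausel's thesis \cite{thesis},
which is joint with Thaddeus. It proves the theorem without poles,
working in $\C^\times$-equivariant cohomology and following Kirwan's
proof \cite{kir} of the Mumford conjecture. The idea of viewing the
strata as degeneracy loci comes from there. We combine it with the
diagonal argument of Ellingsrud--Str{\o}mme \cite{es} and Beauville
\cite{beau}, which is essentially our argument for the open stratum. The
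simplification is that, when this argument is applied to the graph of
every stratum, it accounts directly for the whole image of each Gysin
map. So we need no equivariant cohomology, we need not know that the
stratification is perfect, and we do not assume the theorem of Newstead
and Atiyah--Bott. The retraction in \S\ref{strata} is Hitchin's
$\C^\times$-flow \cite[\S7]{hit} written out by hand, and Macdonald's
theorem \cite{mac} plays the same role there as in \cite{ht}.

\emph{Outline of the paper.}
Sections \ref{flat} and \ref{higgs} state the theorem for connections
and for Higgs bundles respectively, and \S\ref{compare} deduces the
first form from the second. The proof proper is in
\S\S\ref{loci}--\ref{end}. Section \ref{loci} finds the class of each
graph, \S\ref{strata} finds generators for its cohomology, and
\S\ref{end} puts the two together.

\emph{Notation and conventions.}
We fix a smooth connected complex projective curve $C$ of genus $g\ge0$,
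with canonical bundle $K$ and base point $p$, and write
$K(n)=K\otimes\mathcal O(np)$. The standard generators of its cohomology
are $e_1,\dots,e_{2g}\in H^1$ and $\sigma\in H^2$. Cohomology of spaces
has rational coefficients. Projection along $C$ is always called $\pi$.
Boldface letters denote families, and obvious pull-backs are omitted.

\section{The theorem for connections}\label{flat}

Let $\overline G=\mathrm{PGL}(2,\C)$, and let
$$X=\Bigl\{(A_1,B_1,\dots,A_g,B_g)\in\mathrm{GL}(2,\C)^{2g}\ \Bigm|\
\textstyle\prod_j A_jB_jA_j^{-1}B_j^{-1}=-I\Bigr\}.$$
Conjugation makes $X$ a principal $\overline G$-bundle over a smooth
variety $\cH$, the moduli space of complex connections of constant
central curvature in rank 2 and odd degree. Each point of $X$ determines
a homomorphism $\pi_1(C)\to\overline G$. So if $\tilde C$ is the
universal cover of $C$, there is a $\Pj^1$-bundle
$$\mathbf P=(\Pj^1\times X\times\tilde C)/(\pi_1(C)\times\overline G)
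\longrightarrow\cH\times C.$$
Any $\Pj^1$-bundle has a characteristic class $\bar c_2\in H^4$, which
for the projectivization of a vector bundle equals $c_2-\frac14c_1^2$.
Write
\begin{equation}\label{kunneth}
\bar c_2(\mathbf P)=\alpha\,\sigma+\sum_j\psi_j\,e_j+\beta .
\end{equation}
Let $\ep_1,\dots,\ep_{2g}\in H^1(\cH)$ be the pull-backs of the standard
generators by $\det:\cH\to(\C^\times)^{2g}$. The classes
$\alpha,\beta,\psi_j,\ep_j$ are the \emph{universal classes}.

\begin{theorem}\label{main}
The universal classes generate the ring $H^*(\cH)$.
\end{theorem}

\section{The theorem for Higgs bundles}\label{higgs}

Fix $n\ge0$ and an odd integer $d$. A \emph{Higgs bundle} will be a pair
$(E,\phi)$, where $E$ has rank 2 and degree $d$, and
$\phi\in H^0(\End E\otimes K(n))$. It is \emph{stable} if $\phi$
preserves no line subbundle of degree greater than $d/2$.

We use the following foundational facts \cite{hit,nit,simp,br}. Stable
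Higgs bundles have a smooth quasi-projective moduli space $\cH_n$. Its
tangent space at $(E,\phi)$ is the first hypercohomology of
$[\ ,\phi]:\End E\to\End E\otimes K(n)$. There is thus an exact sequence
\begin{equation}\label{tangent}
T_{(E,\phi)}\cH_n\longrightarrow H^1(\End E)
\xrightarrow{\ [\ ,\phi]\ }H^1(\End E\otimes K(n)),
\end{equation}
whose first map records the deformation of $E$. There is also a
universal family $(\bE,\bPhi)$ over $\cH_n\times C$. It is obtained by
the usual descent argument \cite[Ch.~5]{newbook}, since scalars act on
the lines $\Lambda^2E_p$ and $\det H^*(E)$ with the coprime weights $2$
and $d+2-2g$.

Define $\alpha,\beta,\psi_j\in H^*(\cH_n)$ by \eqref{kunneth}, with
$\Pj\bE$ in place of $\mathbf P$. Define the $\ep_j$ by pulling back a
basis of $H^1(\Jac^dC)$ under $(E,\phi)\mapsto\Lambda^2E$. Let
$R\subset H^*(\cH_n)$ be the subalgebra generated by these universal
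classes.

\begin{theorem}\label{gen}
For all $n\ge0$, $R=H^*(\cH_n)$.
\end{theorem}

Tensoring with a fixed line bundle changes $d$ by any even number and
preserves $R$. So from now on $d=1$. We also normalize $\bE$ as follows.

\begin{lemma}\label{normal}
The universal bundle can be chosen so that $\ch\bE$, and hence each
Chern class of $\bE$, lies in $R\otimes H^*(C)$.
\end{lemma}

\begin{proof}
Start with any $\bE$, let $\bE_p$ be its restriction to
$\cH_n\times\{p\}$, and put $b=c_1(\bE_p)$. The line bundle
$\Lambda^2\bE\otimes(\Lambda^2\bE_p)^{-1}$ is pulled back from
$\Jac^1C\times C$, so $c_1(\bE)-b\in R\otimes H^*(C)$. Since $\ch\bE$ is
$e^{c_1(\bE)/2}$ times a power series in $\bar c_2$, it follows that
$\ch\bE\in e^{b/2}(R\otimes H^*(C))$. By Grothendieck--Riemann--Roch,
$\ch\pi_!\bE\in e^{b/2}R$. As $\pi_!\bE$ has rank $3-2g$, the line
bundle $\lambda=\det\pi_!\bE\otimes(\Lambda^2\bE_p)^{g-1}$ satisfies
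$$c_1(\lambda)\in(3-2g)\,b/2+(g-1)\,b+R=b/2+R.$$
Replace $\bE$ by $\bE\otimes\lambda^{-1}$.
\end{proof}

\section{Comparison of the two statements}\label{compare}

The correspondence theorem of Hitchin, Donaldson, Corlette and Simpson
\cite{hit,don,cor,simp} says the following. Fix a K\"ahler form on $C$.
Every $(E,\phi)\in\cH_0$ has a Hermitian metric whose Chern connection
$\nabla$ is such that $\nabla+\phi+\phi^*$ has constant central
curvature. Up to scale, this metric is unique and varies continuously in
families. The holonomies of $\nabla+\phi+\phi^*$ define a homeomorphism
$\cH_0\to\cH$.

\begin{proof}[Proof that \eqref{gen} implies \eqref{main}]
The comparison of projective bundles follows \cite[\S5]{ht}. Let
$Q\to\cH_0$ be the principal $\overline G$-bundle of frames of $\bE_p$
up to scale. Holonomy gives an equivariant map $Q\to X$ covering the
homeomorphism $\cH_0\to\cH$, and hence an isomorphism of principal
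bundles. The connections induced on $\Pj\bE$ along $C$ are flat.
Parallel transport from $p$ therefore gives a map
$\Pj^1\times Q\times\tilde C\to\Pj\bE$, which descends to an isomorphism
$\mathbf P\cong\Pj\bE$. So the classes $\alpha,\beta,\psi_j$ on the two
spaces agree.

It remains to see that the $\ep_j$ of \S\ref{flat} span $H^1(\cH)$. We
may suppose $\cH$ nonempty. By \eqref{gen}, $\dim H^1(\cH)\le2g$. Now
$(\C^\times)^{2g}$ acts on $\cH$ by rescaling the matrices, and an orbit
map followed by $\det$ is a translate of the squaring map. This is
injective on rational cohomology, so the $2g$ classes $\ep_j$ are
independent.
\end{proof}

\section{The strata as degeneracy loci}\label{loci}

Suppose that $E$ has a line subbundle $L$ of degree $k>0$. Then $M=E/L$
has degree $1-k\le0$, so every map to $E$ from a line bundle of positive
degree factors through $L$. Hence $L$ is the only line subbundle of
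positive degree, and every endomorphism of $E$ preserves it. Moreover,
$(E,\phi)$ is stable if and only if the map
$$s:L\longrightarrow M\otimes K(n)$$
induced by $\phi$ is nonzero. In that case $s$ vanishes on an effective
divisor of degree $m=2g-1+n-2k$, so $k$ is bounded.

Let $S_0\subset\cH_n$ be the set where $E$ is stable, and for $k>0$ let
$S_k$ be the set where $E$ has a line subbundle of degree $k$. Put
$U_k=S_0\cup\dots\cup S_k$ and $U_{-1}=\emptyset$. For $k\ge0$, the
complement of $U_k$ is the set where $E$ receives a nonzero map from
some line bundle of degree $k+1$. This is closed, by semicontinuity and
the compactness of the Jacobian. So the $U_k$ are open, and $U_k=\cH_n$
for large $k$.

Let $Y_0$ be the moduli space of stable bundles of rank 2 and degree 1,
and let $Y_k=\Jac^kC$ for $k>0$. Each $Y_k$ is smooth and projective,
has tangent space $H^1(\End F)$ at $F$, and carries a universal bundle
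$\bF$ \cite{newbook}. Define
$$Z_k=\{(E,\phi,F)\in U_k\times Y_k\mid\Hom(F,E)\ne0\}.$$
At a point of $Z_k$, let $f:F\to E$ be nonzero. If $k=0$, then $f$ is an
isomorphism, since $F$ and $E$ are stable of the same slope. If $k>0$,
its image generates a line subbundle $L$ of degree at least $k$. The
degree is exactly $k$ by the definition of $U_k$, so $f$ is an
isomorphism onto $L$. In both cases $\Hom(F,E)=\C f$, and \emph{the
projection $Z_k\to U_k$ is a bijection onto $S_k$}.

\begin{proposition}\label{class}
The set $Z_k$ is a smooth closed subvariety of $U_k\times Y_k$, and its
cohomology class $[Z_k]$ lies in $R\otimes H^*(Y_k)$.
\end{proposition}

The proof rests on a transversality lemma.

\begin{lemma}\label{trans}
If $(E,\phi)\in S_k$ with $k>0$, then the composite
$$T_{(E,\phi)}\cH_n\longrightarrow H^1(\End E)\longrightarrow
H^1(\Hom(L,M))$$
is surjective.
\end{lemma}

\begin{proof}
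By Serre duality, a linear form on the target is an element
$\eta\in H^0(\Hom(M,L)\otimes K)$. Its pull-back to $H^1(\End E)$ is
$\eta$ regarded as a section of $\End E\otimes K$ that kills $L$. If
this annihilates the image of the tangent space, then by \eqref{tangent}
it lies in the image of the transpose of $[\ ,\phi]$. That is,
$\eta=[\phi,\theta]$ for some $\theta\in H^0(\End E\otimes\mathcal
O(-np))$. Being an endomorphism, $\theta$ preserves $L$. So in a local
frame whose first vector spans $L$,
$$\phi=\begin{pmatrix}*&*\\s&*\end{pmatrix},\qquad
\theta=\begin{pmatrix}\theta_1&\theta_2\\0&\theta_3\end{pmatrix},\qquad
[\phi,\theta]=\begin{pmatrix}-s\theta_2&*\\s(\theta_1-\theta_3)&*
\end{pmatrix}.$$
The first column of $\eta$ vanishes, and $s$ is not identically zero.
Hence $\theta$ is a scalar and $\eta=0$.
\end{proof}

We use the Porteous formula \cite[Theorem 14.4]{ful} in its simplest
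case. Let $u:V^0\to V^1$ be a map of vector bundles on a smooth variety
$B$, and let $Z$ be the set where it is not injective. Suppose that at
each $z\in Z$ the kernel is a line and the derivative
$T_zB\to\Hom(\ker u_z,\coker u_z)$ is surjective. Then $Z$ is smooth of
codimension $r=\rk V^1-\rk V^0+1$, and $[Z]=c_r(V^1-V^0)$.

\begin{proof}[Proof of \eqref{class}]
Let $\bW=\bF^*\otimes\bE$ on $U_k\times Y_k\times C$. Choose $l\geq0$ so
large that $\bW(lp)$ has no $H^1$ on any fiber of $\pi$. Then
$$u:\ V^0=\pi_*\bW(lp)\longrightarrow V^1=\pi_*\bigl(\bW(lp)/\bW\bigr)$$
is a map of vector bundles on $U_k\times Y_k$ which computes the
cohomology of $\bW$ along $C$, after any base change. In particular, it
fails to be injective exactly on $Z_k$, where its kernel is $\C f$ and
its cokernel is $H^1(F^*\otimes E)$.

Apply the base change property to a tangent vector at a point of $Z_k$,
deforming $E$ by $\dot E\in H^1(\End E)$ and $F$ by
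$\dot F\in H^1(\End F)$. It shows that the derivative of $u$ takes $f$
to the obstruction to extending $f$ to first order. Up to sign, this is
$$\dot E\circ f-f\circ\dot F\ \in\ H^1(F^*\otimes E).$$
The terms $f\circ\dot F$ fill out the image of the first map in the
exact sequence
$$H^1(F^*\otimes F)\longrightarrow H^1(F^*\otimes E)\longrightarrow
H^1(F^*\otimes E/F)\longrightarrow0.$$
The third group is zero if $k=0$, and the terms $\dot E\circ f$ surject
onto it by \eqref{trans} if $k>0$. So the Porteous formula applies:
$Z_k$ is smooth, and its class is a Chern class of $V^1-V^0=-\pi_!\bW$.
Finally, by Grothendieck--Riemann--Roch and \eqref{normal},
$$\ch\pi_!\bW=\pi_*(\ch\bF^*\cdot\ch\bE\cdot\td C)\in R\otimes H^*(Y_k).
\qedhere$$
\end{proof}

\section{The cohomology of a stratum}\label{strata}

\begin{proposition}\label{onto}
The restriction $R\otimes H^*(Y_k)\to H^*(Z_k)$ is surjective.
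\end{proposition}

\begin{proof}
If $k=0$, the maps $(E,\phi,F)\mapsto(E,t\phi,F)$ form a homotopy from
the identity of $Z_0$ to a map factoring through $Y_0$. So $H^*(Y_0)$
alone surjects.

Now let $k>0$, with $Z_k$ nonempty. Over $Z_k$ the kernel of $u$ is a
line bundle $N$, and $\bL=\bF\otimes N$ is a subbundle of $\bE$ on
$Z_k\times C$. Let $\bM$ be the quotient. The zeros of the induced map
$\mathbf s:\bL\to\bM\otimes K(n)$ form a family of divisors $D$ of
degree $m$. This gives a morphism
$$\rho:Z_k\longrightarrow Y_k\times\Sym^mC,\qquad
(E,\phi,F)\longmapsto(L,D).$$
There is also a morphism $\iota$ in the other direction. It takes
$(L,D)$ to the bundle $L\oplus(L(D)\otimes K(n)^{-1})$, with the Higgs
field whose only nonzero entry is the section $s$ defining $D$.

We claim that $\iota\circ\rho$ is homotopic to the identity. Let $t$ be
the coordinate on $\C$, and on $\C\times Z_k\times C$ let $\bE'$ be the
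kernel of $\bE\to\bM|_{t=0}$. If $(v,w)$ is a local frame for $\bE$ with
$v$ spanning $\bL$, then $(v,tw)$ is a local frame for $\bE'$. In these
frames, $\bPhi$ on $\bE$ and $t\bPhi$ on $\bE'$ have the matrices
$$\begin{pmatrix}\phi_{11}&\phi_{12}\\s&\phi_{22}\end{pmatrix}
\qquad\mbox{and}\qquad
\begin{pmatrix}t\phi_{11}&t^2\phi_{12}\\s&t\phi_{22}\end{pmatrix}.$$
The off-diagonal entries of the transition matrices are likewise
multiplied by $t$. Thus $(\bE',t\bPhi)$ is a family of Higgs bundles in
which $L$, $M$ and $s$ do not depend on $t$. Its members are therefore
stable and lie in $S_k$, so it defines a morphism $\C\times Z_k\to Z_k$.
This is the identity at $t=1$ and $\iota\circ\rho$ at $t=0$, which
proves the claim. Hence $\rho^*$ is surjective.

By Macdonald \cite{mac}, the ring $H^*(\Sym^mC)$ is generated by the
K\"unneth components of the class of the universal divisor in
$\Sym^mC\times C$. (On $C^m$ these become, up to sign, the sums over the
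factors of the classes $e_j$ and $\sigma$.) That class pulls back by
$\rho$ to $x+(2g-2+n)\sigma$, where $x=c_1(\bM)-c_1(\bL)$. So if $R'$
denotes the image of $R\otimes H^*(Y_k)$ in $H^*(Z_k)$, it suffices to
show that $x\in R'\otimes H^*(C)$.

Write $x=y+\nu$, where $y=c_1(\bE)-2c_1(\bF)$ and
$\nu=-2c_1(N)\in H^2(Z_k)$. By \eqref{normal},
$y\in R'\otimes H^*(C)$. Also $x^2=c_1(\bE)^2-4c_2(\bE)=-4\bar c_2$, and
integrating this over $C$ gives
$$\pi_*(y^2)+2(1-2k)\,\nu=-4\alpha.$$
Since $1-2k\ne0$, it follows that $\nu\in R'$.
\end{proof}

\section{Proof of the generation theorem}\label{end}

\begin{proof}[Proof of \eqref{gen}]
We show by induction on $k\geq-1$ that $R$ surjects onto $H^*(U_k)$.
This is trivial for $k=-1$, and for large $k$ it is the theorem.

Since $Y_k$ is compact, the projection $q:U_k\times Y_k\to U_k$ is
proper. So the bijection from $Z_k$ to the closed subset
$S_k=U_k\setminus U_{k-1}$ is a homeomorphism. Take the exact sequence
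in Borel--Moore homology for $S_k\subset U_k$ \cite[\S19.1]{ful}. By
Poincar\'e duality on the complex manifolds $Z_k$, $U_k$ and $U_{k-1}$,
it becomes an exact sequence
$$H^*(Z_k)\longrightarrow H^*(U_k)\longrightarrow H^*(U_{k-1}),$$
whose first map is the push-forward.

By \eqref{onto}, any class on $Z_k$ is the restriction of some
$\gamma\in R\otimes H^*(Y_k)$. Its push-forward is then
$q_*(\gamma\cdot[Z_k])$. By \eqref{class}, $\gamma\cdot[Z_k]$ lies in
$R\otimes H^*(Y_k)$, and $q_*$ is integration over $Y_k$, so the
push-forward lies in the image of $R$. Thus the image of $R$ in
$H^*(U_k)$ contains the kernel of the restriction to $U_{k-1}$. By
induction it also surjects onto $H^*(U_{k-1})$, so it is all of
$H^*(U_k)$.
\end{proof}

By \S\ref{compare}, Theorem \eqref{main} follows as well.

The generation theorem is known to fail when the determinant is fixed
\cite[7.6]{hit}, and the proof shows where the difference lies. If
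$\Lambda^2E\cong\Xi$, then the pairs $(L,D)$ of \S\ref{strata} must
satisfy $L^2(D)\cong\Xi\otimes K(n)$. They form a $2^{2g}$-fold cover of
$\Sym^mC$, to which Macdonald's theorem does not apply.

\begin{thebibliography}{99}

\bibitem{ab} M.F. Atiyah and R. Bott, The Yang--Mills equations over
Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308
(1983) 523--615.

\bibitem{beau} A. Beauville, Sur la cohomologie de certains espaces de
modules de fibr\'es vectoriels, in \emph{Geometry and analysis (Bombay,
1992)}, Tata Institute, 1995, 37--40.

\bibitem{br} I. Biswas and S. Ramanan, An infinitesimal study of the
moduli of Hitchin pairs, \emph{J. London Math. Soc.} 49 (1994) 219--231.

\bibitem{cor} K. Corlette, Flat $G$-bundles with canonical metrics,
\emph{J. Differential Geom.} 28 (1988) 361--382.

\bibitem{dwww} G. Daskalopoulos, J. Weitsman, R. Wentworth and
G. Wilkin, Morse theory and hyperk\"ahler Kirwan surjectivity for Higgs
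bundles, \emph{J. Differential Geom.} 87 (2011) 81--116.

\bibitem{dhksv} B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann and
E. Vasserot, Hecke operators on symplectic surfaces and
$\chi$-independence, arXiv:2607.01355.

\bibitem{don} S.K. Donaldson, Twisted harmonic maps and the self-duality
equations, \emph{Proc. London Math. Soc.} 55 (1987) 127--131.

\bibitem{es} G. Ellingsrud and S.A. Str{\o}mme, Towards the Chow ring of
the Hilbert scheme of $\Pj^2$, \emph{J. Reine Angew. Math.} 441 (1993)
33--44.

\bibitem{ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer,
1998.

\bibitem{thesis} T. Hausel, \emph{Geometry of the moduli space of Higgs
bundles}, Ph.D. thesis, Cambridge, 1998, arXiv:math/0107040.

\bibitem{ht} T. Hausel and M. Thaddeus, Generators for the cohomology
ring of the moduli space of rank 2 Higgs bundles, \emph{Proc. London
Math. Soc.} 88 (2004) 632--658.

\bibitem{hit} N.J. Hitchin, The self-duality equations on a Riemann
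surface, \emph{Proc. London Math. Soc.} 55 (1987) 59--126.

\bibitem{kir} F. Kirwan, The cohomology rings of moduli spaces of
bundles over Riemann surfaces, \emph{J. Amer. Math. Soc.} 5 (1992)
853--906.

\bibitem{mac} I.G. Macdonald, Symmetric products of an algebraic curve,
\emph{Topology} 1 (1962) 319--343.

\bibitem{mark} E. Markman, Generators of the cohomology ring of moduli
spaces of sheaves on symplectic surfaces, \emph{J. Reine Angew. Math.}
544 (2002) 61--82.

\bibitem{mark2} E. Markman, Integral generators for the cohomology ring
of moduli spaces of sheaves over Poisson surfaces, \emph{Adv. Math.} 208
(2007) 622--646.

\bibitem{new} P.E. Newstead, Characteristic classes of stable bundles of
rank 2 over an algebraic curve, \emph{Trans. Amer. Math. Soc.} 169
(1972) 337--345.

\bibitem{newbook} P.E. Newstead, \emph{Introduction to moduli problems
and orbit spaces}, Tata Institute, 1978.

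\bibitem{nit} N. Nitsure, Moduli space of semistable pairs on a curve,
\emph{Proc. London Math. Soc.} 62 (1991) 275--300.

\bibitem{simp} C.T. Simpson, Moduli of representations of the
fundamental group of a smooth projective variety I, II, \emph{Publ.
Math. IH\'ES} 79 (1994) 47--129 and 80 (1994) 5--79.

\end{thebibliography}

\end{document}
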